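# Peeling at the threshold: the Gaussian-selection law and finite-size scaling with near-optimal error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that the count statistic of an invertible Bloom lookup table (IBLT), conditioned on decoding failure at the peeling threshold, converges to a Gaussian-selection law. No rate was known. We show that the error of this law is of exact order $M^{-1/6}$ under sign imbalance. Explicit corrections to its two parameters reduce the error to $M^{-1/2}\log^C M$, uniformly over all signs and all linear loads. This is optimal up to the logarithm. The approximation extends to all cores of random graphs and hypergraphs with a discontinuous transition, and holds with relative error in a polynomially wide moderate-deviation range. In particular, we determine the $n^{-1/3}$ term in the finite-size scaling of the hypergraph core, a problem left open by Dembo and Montanari.

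## 1. Introduction

### 1.1 Setting

A hypergraph is an array $\omega\in([M]^k)^d$ of $d$ edges, each a list of $k$ vertices. The degree $D_v$ counts multiplicities. We take $\omega$ uniform among the *admissible* arrays of one of three models.

- **Configuration:** every array is admissible.
- **Plain:** no edge repeats a vertex.
- **Simple:** in addition, no two edges have the same vertex set.

Fix $k,\ell\ge2$, not both equal to $2$. The $\ell$-core is the largest set of edges in which every vertex that appears has degree at least $\ell$. Let $F$ be the event that it is nonempty, and $F_\delta$ the event that it has more than $\delta M$ edges. The IBLT is the Plain model with $\ell=2$, and $F$ is then decoding failure. The simple model with $k=2$ is the Erdős–Rényi graph.

Edge $i$ carries a fixed sign $s_i=\pm1$, and $\rho=d^{-1}\sum_i s_i$. Let $C_v$ be the sum of the signs over all occurrences of $v$. The standardized count statistic is
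$$X=\frac{\sum_v(C_v-kd\rho/M)^2-kd(1-k/M)}{k(1-k/M)\sqrt{2d(d-1)/(M-1)}}.$$

Write $\pi_j(y)=e^{-y}y^j/j!$ and $\psi=\sum_{j\ge\ell-1}\pi_j$. Let $x_c$ be the positive root of $\psi(y)=(k-1)y\,\pi_{\ell-2}(y)$, and put
$$q=\psi(x_c),\qquad \mu=x_c/q^{k-1},\qquad \alpha_c=\mu/k,\qquad \nu=k/(k-1),$$
$$\sigma^2=x_c^2q(1-q)-\nu(\nu-1)x_cq^{k+1},\qquad 
\eta=\frac{q^k(x_c-\ell)}{\sqrt2\,(k-1)\sigma},\qquad 
z=\frac{\nu q^k(d-\alpha_cM)}{\sigma\sqrt M}.$$
Section 5 shows that $\sigma^2>0$ and $|\eta|<1$. For $\ell=2$, the quantities $\sigma/x_c$, $\eta$ and $z$ are $\sigma_k$, $\eta_k$ and $z_r$ of [1]. We write $\Phi,\phi$ for the standard normal distribution function and density, and $\Phi_2(\cdot,\cdot;c)$ for the standard bivariate normal distribution function with correlation $c$.

### 1.2 Best previous results

**The conditional law.** The main theorem of Wu [1] shows that for the IBLT with bounded $z$,
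$$\sup_x\Big|\Pr(X\le x\mid F)-\frac{\Phi_2(x,z;\eta\rho^2)}{\Phi(z)}\Big|\to0 .$$
Wu extends this to $F_\delta$ for $|z|=O(\sqrt{\log M})$, and proves a mixture law with error $o(1)$ whenever $d/\sqrt M\to\infty$. The questions left open there include the error rate, the validity of the threshold shift in the Plain model, and the range $|z|\gg\sqrt{\log M}$. The sequel [2] removes the bias by changing the data structure.

**The failure probability.** For $\ell=2$ in the configuration model, Dembo and Montanari [3] proved the $M^{-1/6}$ correction to $\Pr(F)$ conjectured in [6], with error $M^{-5/26+o(1)}$. Szczegot [4] improved the error to $M^{-1/4+o(1)}$ and also treated irregular ensembles. Dembo and Montanari conjectured that the next term has order $M^{-1/3}$ and posed its determination as an open problem [3, Remark 2.4]. They also expected their result to hold in the simple model [3, Remark 2.7]. For graphs, Janson and Luczak [5] proved $\Pr(F)=\Phi(z)+o(1)$.

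### 1.3 New results

Let $B$ be two-sided Brownian motion. Let $\mathsf m=\max_t(B(t)-t^2/2)$, attained at $\mathsf v$, and define
$$\Omega=\mathbb E\,\mathsf m=0.99619\ldots,\qquad \kappa=\mathbb E|\mathsf v|-\operatorname{Var}\mathsf m .$$
Lemma 8 shows that $0<\kappa<\Omega^2$. Put
$$G=x_cq\,\frac{(k-1)(\ell-1)-1}{(k-1)^2},\qquad K=\frac{x_cq(x_c+\nu-\ell)}{k-1},\qquad \varepsilon=\frac{(G^2/K)^{1/3}}{\sigma}M^{-1/6}.$$
The corrected parameters are
$$z^*=\frac{z+\Omega\varepsilon}{\sqrt{1-\kappa\varepsilon^2}},\qquad \eta^*=\frac{\eta}{\sqrt{1-\kappa\varepsilon^2}}.$$

**Theorem 1 (IBLT).** Consider the Plain model with $\ell=2$ and $k\ge3$. Fix $A>1$ and let $\lambda=\binom d2/\binom Mk$. There is $C$ such that for large $M$, all $d\in[M/A,AM]$ and all signs,
$$\Pr(F)=\big(\Phi(z^*)+\lambda\big)\big(1+O(M^{-1/2}\log^CM)\big),$$
$$\sup_x\Big|\Pr(X\le x\mid F)-\frac{\Phi_2(x,z^*;\eta^*\rho^2)+\lambda\Phi(x)}{\Phi(z^*)+\lambda}\Big|\le M^{-1/2}\log^CM .$$

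Consequently, the test-inversion bound for $d$ in [1], run at level $u$ with this law, has conditional non-coverage at most $u+M^{-1/2}\log^CM$ at these loads.

**Theorem 2 (all cores, relative error).** Fix $k,\ell$ as in Section 1.1 and $0<\delta<\alpha_cq^k$. There are $c_0,C>0$ such that, in each of the three models, for large $M$, all $d$ with $|z|\le M^{c_0}$ and all signs,
$$\sup_x\big|\Pr(X\le x,\,F_\delta)-\Phi_2(x,z^*;\eta^*\rho^2)\big|\le\Phi(z^*)\,\frac{(|z|+\log M)^C}{\sqrt M}.$$

**Corollary 3 (finite-size scaling).** In each model, uniformly in $d$, we have $\Pr(F)=\Phi(z^*)+O(M^{-1/2}\log^CM)$. Equivalently,
$$\Pr(F)=\Phi(z)+\Omega\,\varepsilon\,\phi(z)-\tfrac12(\Omega^2-\kappa)\,\varepsilon^2z\phi(z)+O(M^{-1/2}\log^CM).$$
In the notation of [3, Theorem 2.3], the missing term is
$$\tfrac12(\Omega^2-\kappa)\,\beta_l^2\,(r/\alpha_l)\,\phi(r/\alpha_l)\,n^{-1/3},$$
which is nonzero for $r\neq0$.

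**Corollary 4 (sharpness).** Consider the IBLT with $z$ bounded, and measure errors in Kolmogorov distance.

1. Every continuous law is at distance at least $cM^{-1/2}$ from the law of $X$ given $F$.
2. If $|\rho|$ is bounded away from $0$, the error of Wu's law is $\Theta(M^{-1/6})$. After only the shift $z\mapsto z+\Omega\varepsilon$, it is $\Theta(M^{-1/3})$.

We do not optimize $C$ or $c_0$, and we do not treat the conditional law for $d=o(M)$ or $d\gg M$.

*Numerical remark, not used in the proofs.* From [12], $\mathbb E|\mathsf v|\approx0.655$. Summing the Airy series in [10] gives $\mathbb E\mathsf m^2\approx1.326$. (The decimal $1.803$ printed beside that series in the arXiv version does not match it, and would contradict $\kappa>0$.) Thus $\kappa\approx0.32$. For $k=5$, the factor $(1-\kappa\varepsilon^2)^{-1/2}$ steepens the transition by $4.4\%$ at $M=4096$ and $2.7\%$ at $M=16384$. The simulations in [1] report $3.6\%$ and $2.3\%$.

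**Method.** From [1] we take the separation into degrees, peeling noise and signs, together with the backward thinning weights. The continuous-time peeling follows [5], and the diffusion coupling follows Kurtz [8]. Lemma 8 is a relative-error form of a result of Barbour [7]. Lemma 9 is a Lindeberg argument in the spirit of Bolthausen [13]. The main step, Section 4, reduces peeling to Brownian motion plus a parabola while losing only polylogarithmically many half-edges.

## 2. Preliminaries

Throughout, $M$ is large and $d/M\in[1/A,A]$. Let $L$ be a parameter with $\log M\le L\le M^{c_0}$. For Theorem 2 we take $L=\max(|z|,\log M)$.

The letter $\Lambda$ denotes a fixed power of $L$ that may change from line to line, and $\tilde O(u)$ is a quantity bounded by $\Lambda u$. Finitely many exponents occur, and none depends on $c_0$. We choose $c_0$ last, so that every $\Lambda$ is at most $M^{1/100}$.

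A quantity is *negligible*, written "neg", if it is $O(e^{-cL^3})$ for some $c>0$. An event holds *w.o.p.* if its complement has negligible probability. This property survives polynomial union bounds. By Markov's inequality, if an event holds w.o.p., then w.o.p. it also holds conditionally w.o.p. given any fixed $\sigma$-field. If $|z|\le L$, then $\Phi(z^*)\ge e^{-L^2}$, so negligible terms are absorbed by the error in Theorem 2.

For $y=\tilde O(1)$, fixed $j$, and $|c|$ bounded away from $1$, the Mills ratio bound gives
$$\Phi^{(j)}(y)=\tilde O(\Phi(y)),\qquad |\partial_x\Phi_2|+|\partial_y\Phi_2|+|\partial_c\Phi_2|=\tilde O(\Phi(y))\ \text{ at }(x,y;c).\tag{2.1}$$
Thus changing an argument by $\tilde O(M^{-1/2})$ costs $\tilde O(M^{-1/2})\Phi(y)$.

Let $\Pi$ denote a unit-rate Poisson process. Put
$$h(j)=j\mathbf 1_{j\ge\ell},\qquad H(y)=\mathbb E h(\Pi(y))=y\psi(y),\qquad \bar Q(t)=\mu e^{-\nu t}-H(\mu e^{-t}).$$
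Define $t_c>0$ by $e^{-t_c}=q^{k-1}$. Then $\mu e^{-t_c}=x_c$ and $e^{-\nu t_c}=q^k$.

**Lemma 5.** The root $x_c$ is unique, and
$$H'(x_c)=\nu q,\qquad x_cH''(x_c)=q(\ell-x_c)/(k-1).$$
Moreover $\bar Q\ge0$ with equality only at $t_c$, and $\bar Q''(t_c)=K>0$.

*Proof.* We have $\psi'=\pi_{\ell-2}$, and
$$\frac{\psi(y)}{y\psi'(y)}=\frac1{\ell-1}\Big(1+\frac y\ell+\frac{y^2}{\ell(\ell+1)}+\cdots\Big)$$
increases from $1/(\ell-1)<k-1$ to infinity. So $x_c$ is unique and is the unique minimizer of $y/\psi(y)^{k-1}$, with minimum $\mu$. Since $\bar Q(t)=y\big((y/\mu)^{1/(k-1)}-\psi(y)\big)$ at $y=\mu e^{-t}$, the sign claim follows.

The three derivative formulas follow from $H''(y)=(\ell-y)\pi_{\ell-2}(y)$ and $x_c\pi_{\ell-2}(x_c)=q/(k-1)$. If $x_c\ge \ell$, then clearly $K>0$. Otherwise, comparison with a geometric series gives $(k-1)(\ell-1)<\ell/(\ell-x_c)$, so $\ell-x_c<2/(k-1)\le\nu$. ∎

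Call a statistic $f(\omega)$ *local* if $|f|\le M^{O(1)}$ and $|f(\omega)-f(\omega')|\le\Lambda r$ whenever $\omega,\omega'$ have maximum degree at most $L^3$ and differ in $r$ edges.

**Lemma 6.** Each model can be coupled with the configuration model so that w.o.p. both arrays have maximum degree at most $L^3$ and differ in at most $L^3$ edges. In each model, a local statistic is w.o.p. within $\tilde O(\sqrt M)$ of its configuration-model mean.

*Proof.* Draw the edges in order from $[M]^k$, redrawing each until it is admissible. The first draws form the configuration model. Given the past, a first draw is rejected with probability $O(1/M)$, and an edge contains a given vertex with probability $O(1/M)$. Binomial tail bounds give the first claim.

For the second, extend $f$ from the arrays of maximum degree at most $L^3$ to a polynomially bounded $\Lambda$-Lipschitz function on all arrays. This changes the mean negligibly. Apply McDiarmid's inequality and then the coupling. ∎

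**Lemma 7.** For small fixed $\delta>0$, we have $\Pr(F\setminus F_\delta)=O(1/M)$ in each model. In the simple model with $\ell=2$, the bound is $O(M^{1-k})$.

*Proof.* A core with $n\le\delta M$ edges lies in a set of $v=\lfloor kn/\ell\rfloor$ vertices. With $a=k-1-k/\ell>0$, its probability is at most
$$\binom dn\binom Mv(v/M)^{kn}\le\big(C(n/M)^a\big)^n .$$
Choose $\delta$ with $C\delta^a\le1/2$. Splitting at $n=\sqrt M$ shows that the sum over $n\ge n_0$ is $O(M^{-k})$ for a large fixed $n_0$. For fixed $n$, the left side is $O(M^{-\lceil an\rceil})$. This proves the first bound. A simple 2-core has $n\ge3$ edges, and then $\lceil an\rceil\ge k-1$. ∎

## 3. Two Gaussian approximations

**Lemma 8.** We have $0<\kappa<\Omega^2$. Let $W$ be Brownian motion, and let $u_0\asymp1$, $\beta\asymp M^{-1/6}$ and $y=\tilde O(1)$. Then
$$\Pr\Big(\min_{u\ge0}\Big\{W(u)+\frac{(u-u_0)^2}{2\beta^3}\Big\}\le y\Big)=\Phi\Big(\frac{y+\Omega\beta}{\sqrt{u_0-\kappa\beta^2}}\Big)\big(1+\tilde O(M^{-1/2})\big)+\mathrm{neg}.$$
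The minimum is w.o.p. attained within $\beta^2L^2$ of $u_0$.

*Proof.* The Malliavin derivative of $\mathsf m$ is, up to sign, the indicator of the interval between $0$ and $\mathsf v$. The Gaussian Poincaré inequality therefore gives $\operatorname{Var}\mathsf m\le\mathbb E|\mathsf v|$. The inequality is strict because $\mathsf m$ is positive and nonconstant, hence not Gaussian. Also $\mathbb E\mathsf v^2=2\Omega/3$ by [11], so $\kappa\le\sqrt{2\Omega/3}<\Omega^2$.

Put $B(t)=\beta^{-1}\big(W(u_0)-W(u_0+\beta^2t)\big)$ and $R=L^2$. For two-sided Brownian motion, the probability that $B(t)\ge t^2/2$ for some $|t|\ge R$ is $O(e^{-cR^3})$. This proves the last assertion.

Let $\mathsf m_R$ and $\mathsf v_R$ be the maximum and maximizer of $B(t)-t^2/2$ on $[-R,R]$. Their first two moments differ negligibly from those of $\mathsf m$ and $\mathsf v$. W.o.p. the minimum in the lemma equals
$$W(u_0-\beta^2R)-\beta D,\qquad D=\mathsf m_R-B(-R),$$
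and the two terms are independent.

Since $\operatorname{Cov}(B(t),B(-R))=\max(-t,0)$ on $[-R,R]$, Gaussian integration by parts and symmetry give
$$\mathbb E[\mathsf m_RB(-R)]=\mathbb E\max(-\mathsf v_R,0)=\tfrac12\mathbb E|\mathsf v_R|.$$
Hence $\mathbb ED=\Omega+\mathrm{neg}$ and $\mathbb ED^2=R+\Omega^2-\kappa+\mathrm{neg}$. Also $D$ has sub-Gaussian tails on the scale $\sqrt R$.

Let $\Psi(y,u)=\Phi(y/\sqrt u)$, so that $\Psi_u=\frac12\Psi_{yy}$. Up to negligible terms, the probability in the lemma is $\mathbb E\Psi(y+\beta D,u_0-\beta^2R)$. By Taylor expansion at $(y,u_0)$ and (2.1), it equals
$$\Psi+\beta\Omega\Psi_y+\tfrac12\beta^2(\Omega^2-\kappa)\Psi_{yy}+\tilde O(\beta^3)\Psi+\mathrm{neg}.$$
The quantity $\Psi(y+\Omega\beta,u_0-\kappa\beta^2)$ has the same expansion. ∎

**Lemma 9.** Let $(S_n,T_n)_{0\le n\le N}$ be a martingale started at $0$, with $1\le N=O(M)$ and increments $\Delta_n$. Let $\Sigma_n$ be deterministic, uniformly bounded covariance matrices with $\sum_{i>n}\Sigma_i^{11}\ge c(N-n)$ for all $n\geq0$. Suppose that w.o.p., for all $n$, the conditional law of $\Delta_n$ given the past

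- is supported in a ball of radius $\tilde O(1)$, and
- has covariance $\Sigma_n+\tilde O(N^{-1/2})$.

Let $(S',T')\sim\mathcal N(0,\sum_n\Sigma_n)$, and let $Z$ be an independent centered normal variable with variance $\asymp N$. If $N\asymp M$ or $y=\infty$, then uniformly in $x,y$,
$$\Pr(S_N\le x,\,T_N+Z\le y)=\Pr(S'\le x,\,T'+Z\le y)+\tilde O(N^{-1/2})\Pr(T'+Z\le y)+\mathrm{neg}.$$

*Proof.* Let $b$ be a large power of $L$. We may assume $N\ge b^2$, since otherwise $y=\infty$ and the claim is trivial. Until $b$ is chosen, $\Lambda$ does not depend on it. Put
$$\Gamma_n=\operatorname{diag}(b^2,\operatorname{Var}Z)+\sum_{i>n}\Sigma_i,\qquad \gamma_n^2=b^2+N-n\le2N.$$
The diagonal entries of $\Gamma_n$ have orders $\gamma_n^2$ and $N$. Its correlation is bounded away from $\pm1$, because $\operatorname{Var}Z\asymp N$.

Let $p_n$ and $\hat p_n$ be the densities of $\mathcal N(0,\Gamma_n)$ and $\mathcal N(0,4\Gamma_n)$. Let $\Lambda_0\ge L^2$ bound the radius in the hypothesis. For $|e|\le\Lambda_0$ and $i+j\le3$,
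$$|\partial_1^i\partial_2^jp_n(w-e)|\le\Lambda\gamma_n^{-i}N^{-j/2}p_{n-1}(w)+e^{-L^3}\hat p_n(w).\tag{3.1}$$
Indeed, if $w^{\mathsf T}\Gamma_n^{-1}w\le L^4$, the Hermite factor is $\tilde O(1)$, and $p_n(w-e)/p_{n-1}(w)$ is bounded once $b$ is large. Otherwise the second term dominates the left side.

Let $r_n(w)=\mathbb E\,p_n(w-(S_n,T_n))$. With $w'=w-(S_{n-1},T_{n-1})$ and an independent $\Delta_n'\sim\mathcal N(0,\Sigma_n)$,
$$r_n(w)-r_{n-1}(w)=\mathbb E\big[p_n(w'-\Delta_n)-p_n(w'-\Delta_n')\big].\tag{3.2}$$
Expand both terms at $w'$ to second order, with integral remainder, and condition on the past. The terms of orders zero and one cancel. There remain second derivatives with coefficients $\tilde O(N^{-1/2})$ and shifted third derivatives with coefficients $\tilde O(1)$.

The exceptional events, including $|\Delta'_n|>\Lambda_0$, and the last term of (3.1) contribute functions whose integrals over the plane and over each vertical line are negligible. Ignoring such functions, we get
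$$|r_n-r_{n-1}|\le\Lambda\gamma_n^{-3}r_{n-1}.$$
Since $\sum_n\gamma_n^{-3}=O(1/b)$, we can choose $b$ so that $r_n\le2r_0$ for all $n$, up to such functions.

Now integrate the expansion of (3.2) over $\mathcal Q=(-\infty,x]\times(-\infty,y]$. In each term containing $\partial_1$, integrate out one $\partial_1$, which leaves an integral over the ray $\mathcal R=\{x\}\times(-\infty,y]$. Then (3.1) gives
$$\Big|\int_{\mathcal Q}(r_n-r_{n-1})\Big|\le\Lambda\gamma_n^{-2}\int_{\mathcal R}r_0+\Lambda N^{-3/2}\int_{\mathcal Q}r_0+\mathrm{neg}.$$
Let $p=\Pr(T'+Z\le y)$. Then $\int_{\mathcal Q}r_0\le p$. Also $\int_{\mathcal R}r_0=O(N^{-1/2}p)$, since under $r_0$ the first coordinate has conditional variance $\asymp N$ given the second.

Summing over $n$ proves the lemma with an independent $\mathcal N(0,b^2)$ variable added to $S_N$ and $S'$. That variable is w.o.p. at most $bL^2$ in absolute value. Shifting $x$ by $\pm bL^2$ removes it at cost $\tilde O(N^{-1/2})p+\mathrm{neg}$. ∎

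## 4. The failure probability given the degrees

In this section $|z|\le L$, so $kd/M=\mu+\tilde O(M^{-1/2})$. Call a degree sequence *typical* if its maximum is at most $L^3$ and, for each $j$, it has $M\pi_j(\mu)+\tilde O(\sqrt M)$ vertices of degree $j$. By Lemma 6, the degree sequence is typical w.o.p.

Let $P_u\chi(j)=\mathbb E\chi(\operatorname{Bin}(j,e^{-u}))$ and $\nabla\chi(j)=\chi(j)-\chi(j-1)$. Define
$$\xi(t)=M^{-1/2}\Big(kd\,e^{-\nu t}-\sum_vP_th(D_v)-M\bar Q(t)\Big).$$
For the *types* $j\in\{0\}\cup\{\ell,\ell+1,\dots\}$, put
$$g_0(u)=-\nu e^{-\nu u},\qquad \bar\lambda_0(t)=\bar Q(t),$$
$$g_j(u)=\nabla P_uh(j)-\nu e^{-\nu u},\qquad\bar\lambda_j(t)=j\pi_j(\mu e^{-t})\qquad(j\ge\ell).$$
The formula
$$P_uh(j)=je^{-u}-\sum_{i<\ell}i\binom jie^{-iu}(1-e^{-u})^{j-i}$$
extends $g_j$ to $u\ge-1/2$. There $|1-e^{-u}|<1$, so on compact intervals each derivative of $g_j$, including $g_j$ itself, is bounded uniformly in $j$. For typical degrees, $\xi,\xi',\xi''=\tilde O(1)$ on compact intervals. Finally set
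$$v(t)=\int_0^t\sum_j\bar\lambda_j(s)g_j(t_c-s)^2\,ds,\qquad\sigma_1^2=v(t_c),\qquad\beta=(G^2/K)^{1/3}M^{-1/6}=\sigma\varepsilon .$$

**Proposition 10.** In each model, uniformly over typical degree sequences,
$$\Pr\big(F_\delta\mid(D_v)\big)=\Phi\Big(\frac{\Omega\beta-\xi(t_c)}{\sqrt{\sigma_1^2-\kappa\beta^2}}\Big)\big(1+\tilde O(M^{-1/2})\big)+\mathrm{neg}.$$

*Proof.* Condition on the degrees. Fix $t_1\in(t_c,t_c+\frac12)$ and $t_2>t_1$ with $\alpha_ce^{-\nu t_2}<\delta<\alpha_ce^{-\nu t_1}$.

**Step 1: the exploration.** Give vertex $v$ a set of $D_v$ labelled stubs. The array is obtained from a uniform admissible bijection between its $kd$ positions and the stubs. A remaining stub has type $0$ if its vertex has fewer than $\ell$ remaining stubs, and type $j$ if its vertex has $j\ge\ell$.

In each round, remove the first stub of type $0$ and reveal its position. Then reveal and remove, one at a time, the other $k-1$ stubs of its edge, which we call *partners*. Stop when no round can start. The remaining edges form the core.

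Run this in continuous time. Let
$$N(t)=kd-\nu\cdot\#\{\text{partners removed by time }t\}.$$
Partners are removed at rate $N(t)$, and rounds start instantly. The quantity $N$ exceeds the number of remaining stubs by an amount in $[0,1]$, and equals it between rounds.

Let $\zeta$ be the stopping time, $U_j(t)$ the number of vertices with $j\ge\ell$ remaining stubs, and $Q=N-\sum_{j\ge\ell}jU_j$. Then
$$Q(t)\ge0\quad(t\le\zeta),\qquad Q(\zeta)=0,\qquad\text{and the core has }N(\zeta)/k\text{ edges}.\tag{4.1}$$

Let $A_j$ count the removed partners of type $j\le L^3$, and let $\lambda_j$ be its intensity. Thus $\sum_j\lambda_j=N$ before $\zeta$. We claim that
$$\lambda_j=jU_j+\tilde O(1)\quad(j\ge\ell),\qquad\lambda_0=Q+\tilde O(1).\tag{4.2}$$
Given the past, the bijection is uniform among its admissible completions. Choose a remaining stub uniformly, and exchange it with the stub in the next position to be revealed if the result is admissible. This move is symmetric, so it preserves the uniform law.

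An exchange can create a repeated vertex or a repeated edge only if the chosen stub's vertex is within distance two of the current edge. Only $\tilde O(1)$ stubs qualify. So the next partner is within total variation distance $\tilde O(1/N)$ of a uniform remaining stub. This proves (4.2) in all three models.

**Step 2: linear representation.** Let $\mathcal M_j(t)=A_j(t)-\int_0^t\lambda_j$. Suppose $\chi$ vanishes below $\ell$ and $|\chi(j)|\le j$. Then $P_u\chi$ also vanishes below $\ell$, and $\partial_uP_u\chi(j)=-j\nabla P_u\chi(j)$. So $s\mapsto\sum_jP_{t-s}\chi(j)U_j(s)$ has differential
$$\sum_{j\geq\ell}\nabla P_{t-s}\chi(j)\,(jU_j\,ds-dA_j).$$
By (4.2), for $t\le\zeta\wedge t_2$,
$$\sum_{j\ge\ell}\chi(j)U_j(t)=\sum_vP_t\chi(D_v)-\sum_{j\ge\ell}\int_0^t\nabla P_{t-s}\chi(j)\,d\mathcal M_j(s)+\tilde O(1).$$
Similarly,
$$N(t)=kd\,e^{-\nu t}-\nu\sum_j\int_0^te^{-\nu(t-s)}\,d\mathcal M_j(s).$$
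Taking $\chi=h$ gives
$$Q(t)=M\bar Q(t)+\sqrt M\,\xi(t)+\sum_j\int_0^tg_j(t-s)\,d\mathcal M_j(s)+\tilde O(1).\tag{4.3}$$
After integration by parts, each of these integrals is a functional of $\mathcal M|_{[0,t]}$ that is $\tilde O(1)$-Lipschitz in the supremum norm. Taking $\chi=j\mathbf 1_{\{j\}}$, and using (4.3) for type $0$, we obtain
$$\lambda_j(t)=\mathcal L_j(t,\mathcal M)+\tilde O(1),\tag{4.4}$$
where $\mathcal L_j(t,\cdot)$ is a deterministic $\tilde O(1)$-Lipschitz functional of the path up to time $t$.

W.o.p. $\sup_t|\mathcal M_j(t)|=\tilde O(\sqrt M)$. So w.o.p., up to time $\zeta\wedge t_2$,
$$\lambda_j(t)=M\bar\lambda_j(t)+\tilde O(\sqrt M),\qquad N(t)=M\mu e^{-\nu t}+\tilde O(\sqrt M).\tag{4.5}$$
Replace $\mathcal L_j(t,\cdot)$ by its projection onto the interval
$$[0,\infty)\cap\big[M\bar\lambda_j(t)-\Lambda\sqrt M,\ M\bar\lambda_j(t)+\Lambda\sqrt M\big].$$
It remains Lipschitz, and (4.4) still holds w.o.p.

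Let $[t]=\lfloor Mt\rfloor/M$. W.o.p. only $\tilde O(1)$ stubs are removed in any time interval of length $1/M$. By (4.2), we may therefore replace $\mathcal L_j(t,\mathcal M)$ by $\mathcal L_j([t],\mathcal M)$ in (4.4).

**Step 3: coupling with a continuous martingale.** Realize $A_j(t)=\Pi_j(\tau_j(t))$, where $\tau_j(t)=\int_0^t\lambda_j$ and the $\Pi_j$ are independent unit-rate Poisson processes. The Komlós–Major–Tusnády theorem [9] provides independent Brownian motions $B_j$ with
$$\Pr\Big(\sup_{u\le n}|\Pi_j(u)-u-B_j(u)|>C\log n+y\Big)\le Ce^{-cy}.$$
Thus w.o.p., for all $u,u'=O(M)$,
$$\Pi_j(u)-u=B_j(u)+\tilde O(1),\qquad|B_j(u)-B_j(u')|\le\Lambda(1+|u-u'|^{1/2}).\tag{4.6}$$
On $[0,t_2]$ define, recursively over intervals of length $1/M$,
$$\tilde\tau_j(t)=\int_0^t\mathcal L_j([s],\tilde{\mathcal M})\,ds,\qquad\tilde{\mathcal M}_j(t)=B_j(\tilde\tau_j(t)).$$
At the start of each interval the clock speeds are known, and the unused parts of the $B_j$ are independent Brownian motions. Hence, in their own joint filtration, the $\tilde{\mathcal M}_j$ are orthogonal continuous martingales. Their bracket rates are $M\bar\lambda_j(t)+\tilde O(\sqrt M)$ on the whole probability space.

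Let $E=\max_j\sup_{t\le\zeta\wedge t_2}|\mathcal M_j-\tilde{\mathcal M}_j|$. By (4.4), w.o.p. $|\tau_j-\tilde\tau_j|\le\Lambda(1+E)$ on this time range. Then (4.6) gives $E\le\Lambda(1+\sqrt E)$, so $E=\tilde O(1)$.

Define on all of $[0,t_2]$
$$\tilde Q(t)=\sqrt M\,\bar Q(t)+\xi(t)+J(t),\qquad J(t)=M^{-1/2}\sum_j\int_0^tg_j(t-s)\,d\tilde{\mathcal M}_j(s).$$
By (4.3), w.o.p. $Q/\sqrt M=\tilde Q+\tilde O(M^{-1/2})$ up to time $\zeta\wedge t_2$.

Integration by parts and (4.6) give $|J(t)-J(t_c)|\le\Lambda(|t-t_c|^{1/2}+M^{-1/2})$. Lemma 5 gives $\bar Q(t)\ge c(t-t_c)^2$ on $[0,t_2]$. So w.o.p. the minimum of $\tilde Q$ is attained in
$$I=[t_c-w,t_c+w],\qquad w=\Lambda M^{-1/3},$$
where we take $\Lambda\ge L^3$.

If this minimum is below $-\Lambda M^{-1/2}$, then (4.1) forces $\zeta\le t_1$. If it is above $\Lambda M^{-1/2}$, then $\zeta>t_2$. By (4.5) and the choice of $t_1,t_2$, we conclude that, outside a negligible event,
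$$\{\min\tilde Q\le-\Lambda M^{-1/2}\}\subseteq F_\delta\subseteq\{\min\tilde Q\le\Lambda M^{-1/2}\}.\tag{4.7}$$

**Step 4: reduction to two Gaussian coordinates.** For $t\le t_1$ let
$$(Y_0,Y_1)(t)=M^{-1/2}\sum_j\int_0^t(g_j,g_j')(t_c-s)\,d\tilde{\mathcal M}_j(s).$$
Its bracket rate is $\Sigma(t)+\tilde O(M^{-1/2})$, where
$$\Sigma(t)=\sum_j\bar\lambda_j(t)\,(g_j,g_j')^{\mathsf T}(g_j,g_j')\big|_{t_c-t}.$$
The entry $\Sigma_{00}=v'$ is smooth. It is positive for $t\ne t_c$ because of the term $j=0$.

At $t_c$, the weights $\bar\lambda_j$ with $j\ge\ell$ sum to $x_cq$, and $j=\ell$ carries the fraction $1/((k-1)(\ell-1))$. Also $g_\ell(0)=\ell-\nu$ and $g_j(0)=1-\nu$ for $j>\ell$. These values give $v'(t_c)=G>0$.

On an enlarged space write $dY=\mathsf C\,d\mathbf W$, where $\mathbf W$ is planar Brownian motion and $\mathsf C$ is the lower-triangular square root of the bracket rate. Let $\bar Y=\int\bar{\mathsf C}\,d\mathbf W$, where $\bar{\mathsf C}$ is the corresponding root of $\Sigma$. Then $\bar Y$ is Gaussian with independent increments.

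Since $\Sigma_{00}$ is bounded below, the first row of $\mathsf C-\bar{\mathsf C}$ is $\tilde O(M^{-1/2})$. The second row is $\tilde O(M^{-1/4})$, by $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$. The exponential martingale inequality gives, w.o.p. and uniformly in $t$,
$$Y_0-\bar Y_0=\tilde O(M^{-1/2}),\qquad Y_1-\bar Y_1=\tilde O(M^{-1/4}).$$

Let $t_-=t_c-w$. For $t\in I$, expand $g_j(t-s)$ at $t=t_c$ and integrate the remainder by parts. This gives, w.o.p.,
$$J(t)=Y_0(t)+(t-t_c)Y_1(t)+\tilde O(w^2).$$
Also $Y_1(t)=Y_1(t_-)+\tilde O(w^{1/2})$. Each of $w^{3/2}$, $wM^{-1/4}$ and $\sqrt Mw^3$ is $\tilde O(M^{-1/2})$. So w.o.p., on $I$,
$$\tilde Q(t)=\xi(t_c)+\bar Y_0(t)+(t-t_c)\big(\xi'(t_c)+\bar Y_1(t_-)\big)+\tfrac12K\sqrt M(t-t_c)^2+\tilde O(M^{-1/2}).\tag{4.8}$$

**Step 5: removing the random slope.** By Gaussian regression, write $\bar Y_1(t_-)=b\bar Y_0(t_-)+\Xi$, where $b=O(1)$ and $\Xi$ is independent of $(\bar Y_0(t))_{t\ge t_-}$. Put
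$$R=\xi(t_c)+\bar Y_0(t_-),\qquad\theta=\xi'(t_c)-b\,\xi(t_c)+\Xi .$$
The slope in (4.8) is $\theta+bR$, and $\theta=\tilde O(1)$ w.o.p. Let
$$\mathsf Z=\min_{t\in I}\Big\{\xi(t_c)+\bar Y_0(t)+\theta(t-t_c)+\tfrac12K\sqrt M(t-t_c)^2\Big\}.$$
W.o.p. $\mathsf Z=R+\tilde O(M^{-1/6})$, and therefore
$$|\min\tilde Q-\mathsf Z|\le Cw|R|+\tilde O(M^{-1/2})\le Cw|\mathsf Z|+\tilde O(M^{-1/2}).$$
Since $w=o(1)$, the inclusions (4.7) hold with $\mathsf Z$ in place of $\min\tilde Q$, after increasing $\Lambda$.

Condition on $\theta=\tilde O(1)$. On $I$, the process $\bar Y_0(t)$ has the law of $W(v(t))$ for a Brownian motion $W$. Substitute $u=v(t)$, so that $t-t_c=(u-\sigma_1^2)/G+O(w^2)$. Since $K\sqrt M/G^2=\beta^{-3}$, completing the square gives
$$\theta(t-t_c)+\tfrac12K\sqrt M(t-t_c)^2=\frac{(u-u_0)^2}{2\beta^3}+\tilde O(M^{-1/2}),\qquad u_0=\sigma_1^2-\frac{G\theta}{K\sqrt M}.$$
The interval $v(I)$ contains every point within $\beta^2L^2$ of $u_0$. Apply Lemma 8 with $y=-\xi(t_c)\pm\Lambda M^{-1/2}$. As $u_0=\sigma_1^2+\tilde O(M^{-1/2})$, the proposition follows from (2.1). ∎

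## 5. Averaging over the degrees

Let $f=P_{t_c}h$ and $\bar f(y)=\mathbb Ef(\Pi(y))=H(q^{k-1}y)$. The differences of $f$ are bounded. With $\mathbb E_{\rm c}$ denoting the configuration-model mean, put
$$S=\sum_v\binom{D_v}2-\frac1M\binom{kd}2,\qquad T=\mathbb E_{\rm c}\sum_vf(D_v)-\sum_vf(D_v),\qquad\varsigma=\frac{kd}{\sqrt{2M}}.$$

**Proposition 11.** In each model, uniformly in $x$, we have $\Pr(S\le\varsigma x)=\Phi(x)+\tilde O(M^{-1/2})$. If $|z|\le L$, then also
$$\Pr(S\le\varsigma x,\,F_\delta)=\Phi_2(x,z^*;\eta^*)+\tilde O(M^{-1/2})\Phi(z^*).$$

*Proof.* **The martingale.** In the configuration model, reveal the $kd$ entries one at a time and consider the Doob martingale of $(S,T)$. Let $D_v'$ be the degrees before the $n$th entry. The $n$th increment is the centered value, at a uniform vertex $v$, of
$$\big(D_v',\,-\varphi_n(D_v')\big),\qquad\varphi_n(j)=\mathbb E\,\nabla f\big(j+1+\operatorname{Bin}(kd-n,1/M)\big).$$
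Put $\mu_M=kd/M$, and let $\Sigma^\circ(y)$ be the covariance matrix of
$$\Big(\Pi(y),\,-\mathbb E\big[\nabla f(\Pi(\mu_M)+1)\bigm|\Pi(y)\big]\Big),\qquad0\le y\le\mu_M .$$
The number of vertices with $D'_v=j$ is a local statistic. By Lemma 6 and Poisson approximation, w.o.p. the increments are $\tilde O(1)$ and have conditional covariance $\Sigma^\circ(n/M)+\tilde O(M^{-1/2})$. Since $\Sigma^\circ_{11}(y)=y$, Lemma 9 applies with $\Sigma_n=\Sigma^\circ(n/M)$.

In the other two models, $S$ and $T$ change by $\tilde O(1)$ w.o.p. under the coupling of Lemma 6, and (2.1) absorbs this. Taking $y=\infty$ in Lemma 9 proves the first claim.

**The covariances.** We have $\sum_n\Sigma_n=M\int_0^{\mu_M}\Sigma^\circ+O(1)$. Use the identity $\operatorname{Cov}(\Pi(y),\chi(\Pi(y)))=y\,\mathbb E\nabla\chi(\Pi(y)+1)$ and the isometry for the martingale $\mathbb E[f(\Pi(\mu_M))\mid\Pi(y)]$. They give
$$\int_0^{\mu_M}\Sigma^\circ=\begin{pmatrix}\mu_M^2/2&-\mu_M^2\bar f''(\mu_M)/2\\-\mu_M^2\bar f''(\mu_M)/2&\operatorname{Var}f(\Pi(\mu_M))-\mu_M\bar f'(\mu_M)^2\end{pmatrix}.$$
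Now let $|z|\le L$. By Lemma 5, up to errors $\tilde O(M^{-1/2})$, the Gaussian pair $(S'/\varsigma,T'/\sqrt M)$ has covariance $\eta\sigma$ and variances $1$ and
$$\sigma_0^2=\operatorname{Var}f(\Pi(\mu))-\nu^2x_cq^{k+1}.$$

To compute $\sigma_1^2$, write $e_j(t)=\nabla P_{t_c-t}h(j)$ for $j\geq\ell$, and $e_0=0$. Then
$$\sum_j\bar\lambda_j=\mu e^{-\nu t},\qquad\sum_j\bar\lambda_je_j=x_cH'(x_c)=\nu x_cq,$$
$$\int_0^{t_c}\sum_j\bar\lambda_je_j^2\,dt=\operatorname{Var}h(\Pi(x_c))-\operatorname{Var}f(\Pi(\mu)).$$
The second identity comes from differentiating $\sum_j\pi_j(y)P_uh(j)=H(ye^{-u})$ in $u$. The third is the isometry for the martingale $P_{t_c-t}h$ evaluated along a linear death process started from $\Pi(\mu)$. Expanding $g_j^2$ yields
$$\sigma_1^2=\operatorname{Var}h(\Pi(x_c))-\operatorname{Var}f(\Pi(\mu))-\nu x_cq(1-q^k).$$
Finally,
$$\operatorname{Var}h(\Pi(x_c))=x_c^2\big(q+\pi_{\ell-2}(x_c)\big)+x_cq-x_c^2q^2=x_c^2q(1-q)+\nu x_cq.$$
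Hence $\sigma_0^2+\sigma_1^2=\sigma^2$. Since $\sigma_1^2>0$, we get $\sigma^2>0$ and $|\eta|\le\sigma_0/\sigma<1$.

**Conclusion.** We have $\mathbb E_{\rm c}\sum_vf(D_v)=M\bar f(\mu_M)+O(1)$. Expanding at $\mu$ with $H'(x_c)=\nu q$ gives
$$\xi(t_c)=T/\sqrt M-\sigma z+\tilde O(M^{-1/2}).$$
Let $Z$ be an independent $\mathcal N\big(0,M(\sigma_1^2-\kappa\beta^2)\big)$ variable. By Proposition 10,
$$\Pr(S\le\varsigma x,\,F_\delta)=\big(1+\tilde O(M^{-1/2})\big)\Pr\big(S\le\varsigma x,\ T+Z\le\sqrt M(\sigma z+\Omega\beta)\big)+\mathrm{neg}.$$
Apply Lemma 9. The variable $(T'+Z)/\sqrt M$ has variance $\sigma^2(1-\kappa\varepsilon^2)+\tilde O(M^{-1/2})$. After standardization, the threshold is $z^*$ and the correlation is $\eta^*$, both up to $\tilde O(M^{-1/2})$. Now use (2.1). ∎

## 6. The signs: proof of Theorem 2

We may assume $\rho\ge0$. The edges are exchangeable, so we may assign the $m=d(1-\rho)/2$ negative signs uniformly and independently of $\omega$.

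Let $o_{ij}$ count the pairs of positions, one in edge $i$ and one in edge $j$, that hold the same vertex. Put
$$V=\sum_{i<j}o_{ij}\big(s_is_j-\mathbb E\,s_is_j\big),\qquad\text{where }\ \mathbb E\,s_is_j=\rho^2+O(1/M).$$
We have $\sum_vC_v^2=\sum_io_{ii}+2\sum_{i<j}o_{ij}s_is_j$. W.o.p. only $\tilde O(1)$ edges repeat a vertex. Then $\sum_io_{ii}=kd+\tilde O(1)$ and $\sum_{i<j}o_{ij}=S+\varsigma^2+\tilde O(1)$. The denominator of $X$ is $2\varsigma(1+O(1/M))$. Hence w.o.p.
$$X=(\rho^2S+V)/\varsigma+\tilde O(M^{-1/2}).\tag{6.1}$$
If $m=0$, then $V=0$ and Proposition 11 finishes the proof. Assume $m\ge1$.

Given $\omega$, pick the negative edges one at a time and consider the Doob martingale of $V$. After $n$ picks, an unpicked sign has mean $\rho_n=1-2(m-n)/(d-n)$. A product of two unpicked signs has mean $\gamma_n=\rho_n^2+O(1/M)$.

Just before pick $n$, let $a_i$ and $r_i$ be the total overlaps of an unpicked edge $i$ with the picked edges and with the other unpicked edges. Picking $i$ changes the mean sign product of the first kind of pair from $-\rho_n$ to $1$, and of the second kind from $\gamma_n$ to $-\rho_n$. So the $n$th increment is the centered value, at a uniform unpicked $i$, of
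$$(1+\rho_n)a_i-(\rho_n+\gamma_n)r_i .$$
It is $\tilde O(1)$ when the maximum degree is at most $L^3$.

By exchangeability, the empirical moments of $(a_i,r_i)$ have the same law as when the picked edges are $1,\dots,n-1$. The corresponding sums of degree at most two are local statistics. In the configuration model, given an edge $i$ with distinct vertices, $a_i$ and $r_i$ are independent, with laws $\operatorname{Bin}(k(n-1),k/M)$ and $\operatorname{Bin}(k(d-n),k/M)$. By Lemma 6, w.o.p. the conditional variance of the $n$th increment is $\Sigma_n+\tilde O(M^{-1/2})$, where
$$\Sigma_n=\frac{k^2}M(1+\rho_n)^2\big(n+\rho_n^2(d-n)\big).$$
For $n\ge m/2$, either $n\ge d/8$ or $\rho_n\ge\rho\ge1/2$. Thus $\Sigma_n\ge c$ for such $n$, which gives the tail-sum condition of Lemma 9.

With $u=1-n/d$ we have $1+\rho_n=(1+\rho)/u$. Therefore
$$\sum_{n\le m}\Sigma_n=2\varsigma^2\int_{(1+\rho)/2}^1\frac{(1+\rho)^2}{u^2}\Big(\frac{(1+\rho)^2}u-1-2\rho\Big)du+O(1)=\varsigma^2(1-\rho^4)+O(1).$$
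Let $V'$ be an independent centered normal variable with variance $\sum_n\Sigma_n$.

Apply Lemma 9 conditionally on $\omega$, with $N=m$, zero second coordinate and $y=\infty$. W.o.p. over $\omega$,
$$\sup_t\big|\Pr(V\le t\mid\omega)-\Pr(V'\le t)\big|=\tilde O(m^{-1/2}).$$
By Azuma's inequality, the difference is negligible for $|t|\ge\Lambda\sqrt m$. So replacing $V$ by $V'$ in $\Pr(\rho^2S+V\le\varsigma x,\,F_\delta)$ costs at most
$$\tilde O(m^{-1/2})\Pr\big(|\rho^2S-\varsigma x|\le\Lambda\sqrt m,\ F_\delta\big)+\mathrm{neg}.$$
If $\rho\le1/2$, then $m\asymp M$ and $\Pr(F_\delta)=O(\Phi(z^*))$. If $\rho>1/2$, Proposition 11 and (2.1) bound the probability by $\tilde O(\sqrt{m/M})\Phi(z^*)$. In both cases the cost is $\tilde O(M^{-1/2})\Phi(z^*)$.

Now condition on $V'$ and apply Proposition 11. With $(Z_1,Z_2)$ standard bivariate normal of correlation $\eta^*$ and independent of $V'$,
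$$\Pr(\rho^2S+V\le\varsigma x,\,F_\delta)=\Pr(\rho^2Z_1+V'/\varsigma\le x,\ Z_2\le z^*)+\tilde O(M^{-1/2})\Phi(z^*).$$
The variable $\rho^2Z_1+V'/\varsigma$ has variance $1+O(1/M)$ and covariance $\eta^*\rho^2$ with $Z_2$. Together with (6.1) and (2.1), this proves Theorem 2. ∎

The same argument applies with the sure event in place of $F_\delta$, using the first claim of Proposition 11. It shows that in each model, for all $d\in[M/A,AM]$ and all signs,
$$\sup_x|\Pr(X\le x)-\Phi(x)|=\tilde O(M^{-1/2}).\tag{6.2}$$

## 7. Proofs of Theorem 1 and the corollaries

In this section $L=\log M$, and $\delta$ is small enough for Lemma 7. In each model, $\Pr(F)$ and $\Pr(F_\delta)$ increase with $d$, because adding an edge can only enlarge the core.

**Proof of Theorem 1.** As in [1, 14], we separate the failures caused by repeated edges. Let $N_2$ count the pairs of edges with the same vertex set, and let $\mathcal D=\{N_2\ge1\}\subseteq F$. The coincidences are pairwise independent. So $\mathbb EN_2=\lambda\asymp M^{2-k}$ and $\mathbb EN_2(N_2-1)\le\lambda^2$.

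Conditioning on edges $i$ and $j$ coinciding amounts to overwriting edge $j$ with edge $i$. W.o.p. this changes $X$ by $\tilde O(M^{-1/2})$. By (6.2),
$$\Pr(X\le x,\,\mathcal D)=\mathbb E[N_2;\,X\le x]+O(\lambda^2)=\lambda\big(\Phi(x)+\tilde O(M^{-1/2})\big).\tag{7.1}$$
Conditioned on $\mathcal D^c$, the Plain model is the simple model, whose law we denote by $\Pr_{\rm s}$. By Lemma 7,
$$\Pr(X\le x,\,F\setminus\mathcal D)=(1-O(\lambda))\Pr\nolimits_{\rm s}(X\le x,\,F_\delta)+O(\lambda/M).\tag{7.2}$$
Moreover,
$$\Pr\nolimits_{\rm s}(X\le x,\,F_\delta)=\Phi_2(x,z^*;\eta^*\rho^2)+\tilde O(M^{-1/2})\big(\Phi(z^*)+\lambda\big).\tag{7.3}$$
To prove (7.3), consider three ranges.

- For $|z|\le\log M$, it is Theorem 2.
- For $z<-\log M$, monotonicity and Theorem 2 show that $\Pr_{\rm s}(F_\delta)$ and $\Phi(z^*)$ are both $o(M^{-k})$.
- For $z>\log M$, they show that both are $1-\tilde O(M^{-1/2})$, and (6.2) applies.

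Combine (7.1)–(7.3). Letting $x\to\infty$ gives the formula for $\Pr(F)$, and division gives the conditional law. ∎

**Proof of Corollary 3.** For $|z|\le\log M$, use Theorem 2 and Lemma 7. Monotonicity covers all other $d$. Taylor expansion of $\Phi(z^*)$ in $\varepsilon$ gives the second form, with remainder $O(\varepsilon^3)$ uniformly in $z$.

The setting of [3] is the configuration model with $\ell=2$, $d=n$ and $M=\lfloor n/\alpha_c+r\sqrt n\rfloor$. For fixed $r$, we have $z=-r/a+O(n^{-1/2})$ and $\varepsilon=bn^{-1/6}+O(n^{-2/3})$ with positive constants $a,b$. Comparing the first two terms with [3, Theorem 2.3] identifies $a=\alpha_l$ and $b=\beta_l$. The coefficient $\Omega^2-\kappa$ is positive by Lemma 8. ∎

**Proof of Corollary 4.** Let $\mathcal S_{z,c}(x)=\Phi_2(x,z;c)/\Phi(z)$. For bounded $z$, Theorem 1 places the law of $X$ given $F$ within $\tilde O(M^{-1/2})$ of $\mathcal S_{z^*,\eta^*\rho^2}$. In particular, this law is tight.

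Since $\sum_vC_v^2$ is an integer, $X$ lies on a lattice of spacing $\asymp M^{-1/2}$. So the conditional law has an atom of mass at least $cM^{-1/2}$, which proves part 1.

For part 2, note that $\eta\ne0$, because $x_c=2$ would give $e^2=2k-1$. With $\phi_2$ the bivariate normal density,
$$\partial_c\mathcal S_{z,c}(x)=\frac{\phi_2(x,z;c)}{\Phi(z)},\qquad\partial_z\mathcal S_{z,c}(x)=\frac{\phi(z)}{\Phi(z)}\Big[\Phi\Big(\frac{x-cz}{\sqrt{1-c^2}}\Big)-\mathcal S_{z,c}(x)\Big].$$
Let $0<|c|<1$. As $cx\to-\infty$, the logarithms of their absolute values are asymptotic to $-x^2/(2(1-c^2))$ and $-x^2/2$, respectively. So the two functions are linearly independent.

The second derivatives in $(z,c)$ are bounded uniformly in $x$. Hence, for nearby parameters in a compact subset of $\{0<|c|<1\}$,
$$\|\mathcal S_{z',c'}-\mathcal S_{z,c}\|_\infty\asymp|z'-z|+|c'-c|.$$
Finally, $z^*-z\asymp\varepsilon$ and $z^*-(z+\Omega\varepsilon)=O(\varepsilon^2)$. Also $|\eta^*-\eta|\asymp\varepsilon^2$, because $\kappa>0$. Since $\varepsilon\asymp M^{-1/6}$, both orders follow. ∎

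## References

1. M. Wu, *Decoding failure biases IBLT count measurements: a Gaussian-selection law at the peeling threshold*, arXiv:2610.21418 (2026).
2. M. Wu, *Random-sign IBLTs: calibration-free self-sizing after decoding failure*, arXiv:2610.41211 (2026).
3. A. Dembo and A. Montanari, *Finite size scaling for the core of large random hypergraphs*, Ann. Appl. Probab. 18 (2008), 1993–2040.
4. K. Szczegot, *Sharp approximation for density dependent Markov chains*, arXiv:0908.2088 (2009).
5. S. Janson and M. J. Luczak, *Asymptotic normality of the k-core in random graphs*, Ann. Appl. Probab. 18 (2008), 1085–1137.
6. A. Amraoui, A. Montanari, T. Richardson and R. Urbanke, *Finite-length scaling for iteratively decoded LDPC ensembles*, IEEE Trans. Inform. Theory 55 (2009), 473–498.
7. A. D. Barbour, *Brownian motion and a sharply curved boundary*, Adv. Appl. Probab. 13 (1981), 736–750.
8. T. G. Kurtz, *Strong approximation theorems for density dependent Markov chains*, Stochastic Process. Appl. 6 (1978), 223–240.
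9. J. Komlós, P. Major and G. Tusnády, *An approximation of partial sums of independent RV's, and the sample DF. I, II*, Z. Wahrsch. Verw. Gebiete 32 (1975) and 34 (1976). For the Poisson-process form, see S. N. Ethier and T. G. Kurtz, *Markov Processes*, Wiley, 1986, Section 7.5.
10. S. Janson, G. Louchard and A. Martin-Löf, *The maximum of Brownian motion with parabolic drift*, Electron. J. Probab. 15 (2010); arXiv:1002.0497.
11. S. Janson, *Moments of the location of the maximum of Brownian motion with parabolic drift*, Electron. Commun. Probab. 18 (2013); arXiv:1209.3867.
12. P. Groeneboom and J. A. Wellner, *Computing Chernoff's distribution*, J. Comput. Graph. Statist. 10 (2001), 388–400.
13. E. Bolthausen, *Exact convergence rates in some martingale central limit theorems*, Ann. Probab. 10 (1982), 672–688.
14. M. T. Goodrich and M. Mitzenmacher, *Invertible Bloom lookup tables*, Proc. 49th Allerton Conference (2011).
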